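\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate,1]{label={(\alph*)}}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}

\title{Density of dissipative Floer data on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on a geometrically bounded symplectic manifold which is semi-monotone or Calabi--Yau, every Hamiltonian with complete flow has a Floer complex after a perturbation which is arbitrarily small in the fine $C^\alpha$ topology, for any $\alpha<1$. No properness, lower bound or growth condition is imposed. This replaces cofinality by density in Groman's theorem on dissipative Floer data. Density fails in the fine $C^1$ topology, and it fails without completeness. The proof rests on an energy barrier of any prescribed height, built along a separating hypersurface which need not be stable. The result extends to intermittently bounded manifolds, and we show that these can have finite volume.
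\end{abstract}

\tableofcontents

\section{Introduction}

On a closed symplectic manifold, any Hamiltonian has a Floer complex once it has been slightly perturbed. On an open manifold this cannot be taken for granted, because solutions of Floer's equation may leave every compact set. The customary response is to prescribe the Hamiltonian near infinity. But the Hamiltonians one meets on open manifolds come with their own behavior there. They may grow very fast, be unbounded in both directions, or fail to be proper. We show that a small perturbation suffices in the open case as well, and we determine in which of the fine topologies this is so.

We build on the work of Groman \cite{G}. For Hamiltonians which are proper and bounded below on a geometrically bounded manifold, he singles out a class of \emph{dissipative} Floer data, proves a priori estimates for it, and shows that every such Hamiltonian lies between two dissipative ones. The remaining Hamiltonians are reached by limits along monotone sequences. Dissipativity has been verified for Hamiltonians of small Lipschitz constant and for several families of a specific form at infinity \cite{G,GM}, and the method has been developed further in \cite{GPS,GV,AGV}. Recent work such as \cite{G2} uses Hamiltonians which near infinity equal a fixed slowly growing function. We know of no earlier result producing a Floer complex for a uniformly small perturbation of a general Hamiltonian. The question of which Hamiltonians can be perturbed to be loopwise dissipative is posed at the end of \cite[\S6.5]{G}.

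There are two new ingredients. The main one is a $C^0$-small oscillating perturbation, supported near a hypersurface, which makes it as expensive as we wish for a Floer trajectory to cross that hypersurface. The other is the observation that the remaining source of non-compactness can be removed, for any complete Hamiltonian, by the choice of the almost complex structure alone.

We take for granted the construction of Floer cohomology over Novikov rings in the presence of compactness \cite{HS,FHS}, and follow the conventions of \cite[\S7]{G}. The confinement estimates we need are proved below.

\subsection{The main result}
Let $(M,\omega)$ be a connected open symplectic manifold. It is \textbf{geometrically bounded} if it has a compatible almost complex structure whose metric is uniformly equivalent to a complete one with an upper bound on sectional curvature and a positive lower bound on injectivity radius. Our arguments apply to the larger class of \textbf{shielded} manifolds (Definition~\ref{dfShield}), which also contains the intermittently bounded manifolds of \cite{G}.

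Whenever Floer cohomology is mentioned we assume, as in \cite{G}, that $M$ is semi-monotone or Calabi--Yau. That is, on $\pi_2(M)$ either $\omega=\tau c_1$ with $\tau\geq0$, or $c_1=0$. We write $\K$ for either the universal Novikov field or the Novikov field of $\omega$, over a fixed ground field.

Let $S^1=\R/\Z$. Denote by $\cF$ the set of \emph{all} pairs $(H,J)$ with $H\in C^\infty(S^1\times M)$ and $J$ a smooth $S^1$-family of compatible almost complex structures. We view $\cF$ as a category with one morphism $(H_1,J_1)\to(H_2,J_2)$ when $H_1\leq H_2$, and none otherwise. Call $H$ \textbf{complete} if its flow exists for all time. Completeness is also required of the Floer data in \cite[\S7.1]{G}.

Fix a locally finite cover of $S^1\times M$ by compact coordinate patches. A basic \textbf{fine $C^\alpha$ neighborhood} of $H$ is given by imposing, on each patch, an arbitrary positive bound on the $C^\alpha$ norm of $H'-H$. Thus a perturbation which is small in the fine topology decays at infinity as fast as we please.

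\begin{tm}\label{tmMain}
Let $M$ be geometrically bounded or, more generally, shielded. There is a full subcategory $\cF_{wd,reg}\subset\cF$, the \emph{regular weakly dissipative Floer data}, on which the Floer complex generated by the $1$-periodic orbits is defined. Its cohomology
\[
(H,J)\mapsto HF^*(H,J;\K)
\]
is a functor to graded non-Archimedean semi-normed $\K$-modules and norm non-increasing maps. Moreover:
\begin{enumerate}
\item $\cF_{wd,reg}$ is invariant under all symplectomorphisms of $M$.
\item\label{itDense} Let $H$ be any complete Hamiltonian and let $0\leq\alpha<1$. Every fine $C^\alpha$ neighborhood of $H$ contains an $H'$ such that $(H',J)\in\cF_{wd,reg}$ for some $J$.
\item\label{itOld} $\cF_{wd,reg}$ contains the regular dissipative data of \cite{G}, and on these the functor is the one defined there.
\item\label{itBdd} The continuation map is an isomorphism whenever $H_2-H_1$ is bounded.
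\end{enumerate}
\end{tm}

The statement corresponding to \ref{itDense} in \cite[Theorem 1.1]{G} is that dissipative data are final and cofinal among Hamiltonians which are proper and bounded below. There the distance from $H$ to the dissipative Hamiltonians above and below it is not controlled. Here the distance is as small as we like, and $H$ need be neither proper nor bounded below.

The analytic content of \ref{itDense} is the following theorem. It needs no hypothesis on $c_1$, and its first assertion needs none on the geometry of $M$. The term loopwise dissipative has the same meaning as in \cite{G}, so the theorem answers the question quoted above.

\begin{tm}\label{tmLD}
Let $H$ be a complete Hamiltonian with non-degenerate $1$-periodic orbits on any open symplectic manifold $M$. There is a family $J$ with the following property. For any $\alpha<1$, any fine $C^\alpha$ neighborhood $\mathcal U$ of $H$ and any $\epsilon>0$, there is an $H'\in\mathcal U$ with $|X_{H'}-X_H|_{J}\leq\epsilon$ everywhere, such that all data in a fine $C^1\times C^0$ neighborhood of $(H',J)$ are loopwise dissipative. If $M$ is shielded, $J$ can be chosen so that these data are also shielded.
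\end{tm}

\subsection{Floer cohomology for general Hamiltonians}
With density available, Floer cohomology extends without any limit of complexes and without passing to reduced cohomology.

\begin{cy}\label{cyAll}
Under the hypotheses of Theorem~\ref{tmMain}, the functor $HF^*$ extends canonically to all continuous functions on $S^1\times M$ which are uniform limits of complete Hamiltonians. As a graded module, $HF^*(H)$ is the cohomology of the Floer complex of any regular weakly dissipative datum at bounded distance from $H$.
\end{cy}

This covers, for instance, all continuous proper functions on $M$, whether or not they are bounded below, and all quadratic forms on $\R^{2n}$.

\subsection{Sharpness}
One would like to dispense with the perturbation in Theorem~\ref{tmMain}\ref{itDense}, or at least to make it $C^\infty$-small. One would also like to drop completeness. Neither is possible.

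\begin{tm}\label{tmSharp}
\begin{enumerate}
\item\label{itNec} If $(H,J)$ is weakly dissipative, then $M$ is shielded and $H$ is complete.
\item\label{itC1} On $\C^n$, the function $\pi|z|^2-(2+2\pi|z|^2)^{-1}$ has a fine $C^1$ neighborhood containing no Hamiltonian of a weakly dissipative datum.
\item\label{itInc} On $\R^2$, no Hamiltonian at bounded distance from $x^2y$ is complete.
\end{enumerate}
\end{tm}

Thus on a shielded manifold and for $\alpha<1$, the weakly dissipative Hamiltonians and the complete ones have the same fine $C^\alpha$ closure, and this closure need not be everything. The function in \ref{itC1} is autonomous, proper and bounded below, and its only $1$-periodic orbit is non-degenerate.

Some things are not done here. The hypothesis on $c_1$ is used only for transversality, but we have not removed it. We do not treat products. Nor do we compare Corollary~\ref{cyAll} with the limit construction of \cite[\S8]{G} for Hamiltonians which are not dissipative in the sense of \cite{G}.

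\subsection{Manifolds of finite volume}
An open geometrically bounded manifold has infinite volume. It is asked in \cite[Remark 4.17]{G} whether intermittently bounded manifolds form a strictly larger class, and whether they can have finite volume. The second question is raised again in \cite{G3} for a related notion.

\begin{tm}\label{tmVol}
In every even dimension at least $4$ there is an open aspherical symplectic manifold of finite volume which is intermittently bounded. In particular, Theorem~\ref{tmMain} applies to manifolds which are not geometrically bounded.
\end{tm}

\subsection{Organization of the paper}
In \S\ref{secOverview} we outline the method and its relation to earlier work. The two kinds of non-compactness are treated in \S\ref{secShield} and \S\ref{secLD}, and Theorem~\ref{tmLD} is proved at the end of \S\ref{secLD}. Theorem~\ref{tmMain} and Corollary~\ref{cyAll} are proved in \S\ref{secProof}, and Theorems~\ref{tmSharp} and~\ref{tmVol} in \S\ref{secEx}.

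\section{Overview}\label{secOverview}

Let $Z=\R\times S^1$, with coordinates $(s,t)$. A \textbf{Floer datum} on $U\subset Z$ is a pair $F=(H,J)$ of a Hamiltonian and a compatible almost complex structure, both depending smoothly on $(s,t)\in U$. We regard elements of $\cF$ as data on $Z$ which are independent of $s$. With $\omega(X_H,\cdot)=dH$ and $g_J=\omega(\cdot,J\cdot)$, an \textbf{$F$-solution} and its energy are defined by
\[
\partial_su+J(\partial_tu-X_H)=0,\qquad E(u)=\int_U|\partial_su|_J^2\,ds\,dt.
\]
As explained in \cite[\S3.1]{G}, solutions of bounded energy can diverge in two ways. A bounded piece of the domain may have an image of unbounded size. Alternatively, the loops $u(s,\cdot)$ may drift to infinity over a long interval of $s$.

\subsection{Bounded pieces of the domain}
Over a small disc in $Z$, the flow of $H$ converts Floer's equation into the Cauchy--Riemann equation. If $J$ is transported by the flow, the monotonicity inequality therefore applies, however wild $H$ is. This cannot be done around the whole circle at once. But the inequality is only needed on a sequence of compact shells in $M$, and different discs can use different shells. Sharing out shells in this way is the zig-zag argument of \cite[Theorem 4.7]{G}, applied to the variable $t$. Shells depending on a point of the domain also appear in the dissipation data of \cite[\S4]{GPS}.

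\subsection{Long cylinders}
Here we change the Hamiltonian. In a frame moving with the flow, we stretch the neck along a level set of a function $\rho$ and add a term $h(\rho)$. The function $h$ oscillates with tiny period and amplitude, but with a slope of definite size. A loop which is almost a periodic orbit runs along the characteristics of the level set for a total time $w$, and it can rest only where $h'$ is close to $w$. If $w$ is not positive, the loop must pay to pass each ascending part of $h$. If $w$ is not negative, it must pay at each descending part. Changing the sign of $w$ costs an amount independent of the period of $h$, so this is of no help when the period is small. The total cost is proportional to the length of the neck.

Lower bounds for crossing energy go back to Usher and Hein \cite{U,He}. Bounds growing with the width of a region, for slow Hamiltonians, are in \cite{G,GV}. The barricades of Ganor and Tanny \cite{GT} obstruct trajectories near hypersurfaces of contact type. Our functional $w$ resembles the one used to bound the Lagrange multiplier on stable hypersurfaces in \cite{CFP}, and necks along general hypersurfaces are stretched in \cite{FH}. The barrier constructed here requires no stability and no bound on $H$, and its height is arbitrary.

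\section{Shielded Floer data}\label{secShield}

\subsection{Shields}
A \emph{disc} is a closed round disc $D\subset Z$ of radius less than $1/4$, and $D'$ denotes the concentric disc of half the radius. Closeness of Floer data refers to the $C^1$ topology on $H$ and the $C^0$ topology on $J$.

\begin{df}\label{dfShield}
A pair of compact sets $K\subset K'$ is an \textbf{$E$-shield} for $F$ over $D$ if the following holds for every datum $F'$ which is sufficiently close to $F$ on $D\times\overline{K'\setminus K}$ and arbitrary elsewhere. No $F'$-solution $u:D\to M$ with $E(u)\leq E$ is such that $u(D')$ meets both $K$ and $M\setminus K'$. We call $\overline{K'\setminus K}$ the \emph{shell} of the shield.

We say that $F$ is \textbf{shielded over $D$} if such a $K'$ exists for every $K$ and $E$. It is \textbf{shielded} if the interiors of $D'$, for $D$ ranging over these discs, cover $Z$. The manifold $M$ is \textbf{shielded} if some $(0,J)\in\cF$ is.
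\end{df}

If $F\in\cF$, a shield over $D$ is a shield over each $s$-translate of $D$. So finitely many discs and their translates suffice to cover $Z$.

We shall repeatedly use the following procedure, which we call \emph{interleaving}. Suppose $F_j$ is shielded over $D_j$ for finitely many indices $j$. Going through the indices cyclically, choose compact sets
\begin{equation}\label{eqNest}
K_1\subset K_1'\subset\operatorname{int}K_2\subset K_2\subset K_2'\subset\operatorname{int}K_3\subset\cdots
\end{equation}
which exhaust $M$, such that $(K_n,K_n')$ is an $n$-shield for the index whose turn it is. The shells are pairwise disjoint. Any datum which agrees over $D_j$ with $F_j$ near the shells assigned to $j$ is shielded over $D_j$, with the same shields. The same is true of all data in a fine neighborhood of it.

\subsection{Intermittent boundedness}
Recall from \cite[Definition 4.1]{G} that a complete metric is \emph{intermittently bounded}, or i-bounded, if there are an exhaustion by compact sets $N_i$ and numbers $r_i>0$ with the following properties. On the $r_i$-neighborhood of $\partial N_i$, the injectivity radius is at least $r_i$ and the sectional curvature is at most $r_i^{-2}$ in absolute value. Further, $d(N_i,\partial N_{i+1})>r_i+r_{i+1}$ and $\sum r_i^2=\infty$. Metrics uniformly equivalent to these are also allowed.\footnote{In \cite{G} the constants of equivalence may depend on $i$, while the estimates are written out for constant $1$. We always take these constants to be bounded, also when speaking of the dissipative data of \cite{G}.} The manifold $M$ is i-bounded if some $g_J$ is.

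The graph of an $(H,J)$-solution is holomorphic for Gromov's almost complex structure on $Z\times M$. Where $1+\partial_sH>0$, this structure is compatible with $ds\wedge dt+\omega+dH\wedge dt$, and the graph has area density $1+\partial_sH+|\partial_su|^2$. A datum in $\cF$ is i-bounded if, locally over $Z$, the resulting metric admits sets $N_i\subset Z\times M$ as above, with $N_i$ proper over $Z$ \cite[Definition 5.9]{G}.

\begin{lm}\label{lmMono}
Every i-bounded datum in $\cF$ is shielded. Geometrically bounded manifolds and i-bounded manifolds are shielded.
\end{lm}
\begin{proof}
This is the argument of \cite[Theorem 4.11]{G}. We use the monotonicity inequality \cite[Proposition 4.3.1]{Si}, \cite[Theorem 4.9]{G}. Let $B$ be a ball of radius $r$ for a metric which on $B$ has injectivity radius at least $r$ and curvature at most $r^{-2}$, and which is $A$-bi-Lipschitz there to a compatible metric. Then a non-constant compact holomorphic curve through the center of $B$, with boundary outside $B$, has area at least $cr^2$ in $B$, where $c=c(A)>0$.

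Fix a small disc $D$. Replace $r_i$ by $\min\{r_i,r_*\}$, with $r_*$ so small that balls of radius $r_*$ centered over $D'$ lie over the interior of $D$. We still have $\sum r_i^2=\infty$. Given $K$ and $E$, choose finitely many $N_i$ which contain $D\times K$, whose boundaries are at distance more than $r_i$ from it, and for which $c(2A)\sum r_i^2>E+2$. Choose $K'$ such that $D\times K'$ contains the parts over $D$ of the $r_i$-neighborhoods of these $N_i$.

Let $F'$ be close to $F$ on the shell. There $|\partial_sH'|\leq1/2$, and the bi-Lipschitz constant is at most $2A$. If $u(D')$ meets both $K$ and $M\setminus K'$, the graph of $u$ meets each chosen $\partial N_i$ at a point over $D'$. The balls of radius $r_i$ about these points are disjoint, and the area of the graph inside them is at most $E(u)+2$. Hence $E(u)>E$.

For $F=(0,J)$ the metric on $Z\times M$ is the product metric, so the same argument proves the second assertion. In the geometrically bounded case one takes the $N_i$ to be concentric balls and $r_i$ constant.
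\end{proof}

\subsection{Moving frames}
\begin{lm}\label{lmFrame}
A Hamiltonian $H$ admits a $J$ such that $(H,J)$ is shielded if and only if $H$ is complete and $M$ is shielded.
\end{lm}
\begin{proof}
Let $H$ be complete, with flow $\phi_t$. Over a disc $D$ we may regard $t$ as a real variable. Then $u\mapsto\phi_t^{-1}u$ is an energy preserving bijection from the solutions of any datum $(H',J')$ to those of $((H'-H)\circ\phi_t,\phi_t^*J')$. Suppose $(0,\phi_t^*J)$ is shielded over $D$. Given $K$, choose a shield $(\tilde K,\tilde K')$ for it with $\tilde K=\bigcup_t\phi_t^{-1}(K)$, and put $K'=\bigcup_t\phi_t(\tilde K')$. Both unions are over the values of $t$ on $D$. Since $\phi_t(\tilde K'\setminus\tilde K)\subset K'\setminus K$, the pair $(K,K')$ is a shield for $(H,J)$. The converse follows in the same way. So
\begin{equation}\label{eqGauge}
(H,J)\text{ is shielded over }D\iff(0,\phi_t^*J)\text{ is shielded over }D.
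\end{equation}

Suppose $(0,J^0)$ is shielded. Choose finitely many discs $D_j$ over which it is shielded, such that the interiors of the $D_j'$ cover $\{0\}\times S^1$. By \eqref{eqGauge}, $F_j=(H,(\phi_t)_*J^0)$ is shielded over $D_j$. Interleave the $F_j$. Choose an $S^1$-family $J$ which equals $(\phi_t)_*J^0$ near the shells assigned to $j$, for the values of $t$ on $D_j$. This is possible because the shells are disjoint and the space of compatible complex structures on a symplectic vector space is contractible. Then $(H,J)$ is shielded.

Conversely, let $(H,J)$ be shielded. Suppose a flow line $x(t)$ leaves every compact set as $t$ tends to a finite time $t_1$. Choose $D$ over which $(H,J)$ is shielded, with $(0,t_1)$ interior to $D'$. Choose $t_2$ near $t_1$ at which $x$ is defined, and a $0$-shield $(\{x(t_2)\},K')$. There is a $t_3$ between $t_2$ and $t_1$ with $x(t_3)\notin K'$. Cut off $H$ outside a compact neighborhood of $K'$ and of the piece of $x$ between $t_2$ and $t_3$. This piece then extends to a solution on $D$ of energy zero, contradicting the shield. So $H$ is complete. Interleaving the data $(0,\phi_t^*J)$ as above shows that $M$ is shielded.
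\end{proof}

\section{Loopwise dissipativity}\label{secLD}

\begin{df}
A datum $F\in\cF$ is \textbf{loopwise dissipative} if for every compact $K$ and every $E$ there is a compact $K'$ with the following property. No $F$-solution on a finite cylinder $[s_0,s_1]\times S^1$ with energy at most $E$ has one boundary circle in $K$ and the other in $M\setminus K'$.

A datum is \textbf{weakly dissipative} if it is shielded and agrees outside a compact set with a loopwise dissipative datum.
\end{df}

For proper $H$ the first condition is that of \cite[Definition 6.1]{G}. Weak dissipativity is unaffected by changing the datum on a compact set.

\subsection{Walls}
In this section $H$ is complete with flow $\phi_t$, and $\phi=\phi_1$. Fix a smooth function $\rho_0:M\to\R$ which is proper and bounded below. Let
\[
W=\rho_0^{-1}([c_-,c_+]),\qquad c_-<c_+,
\]
and assume that \emph{$W$ contains no critical point of $\rho_0$ and no fixed point of $\phi$}. The collar $W$ may be arbitrarily thin. Put $I=[\frac14,\frac34]$ and
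\[
\widetilde W=\{(t,\phi_t(x)):t\in[0,1],\ x\in W\}\subset S^1\times M.
\]
A map $u:[s_0,s_1]\times S^1\to M$ \emph{crosses} $W$ if $\rho_0(\phi_t^{-1}u(s,t))$, for $t\in I$, is less than $c_-$ on one boundary circle and greater than $c_+$ on the other.

\begin{tm}\label{tmWall}
For all $E,\epsilon_0>0$ there is a compatible almost complex structure $J^\sharp$ on $W$ with the following property. Let $J$ be any $S^1$-family such that $\phi_t^*J_t=J^\sharp$ on $W$ for $t\in I$. Then there are Hamiltonians $G_m$ supported in $\widetilde W$ such that
\begin{enumerate}
\item $|X_{G_m}|_J\leq\epsilon_0$, and $G_m\to0$ in $C^\alpha$ for every $\alpha<1$;
\item for each large $m$, and each $F'\in\cF$ sufficiently close to $(H+G_m,J)$ on $\widetilde W$, every $F'$-solution crossing $W$ has energy greater than $E$.
\end{enumerate}
\end{tm}

The proof is completed in \S\ref{subsecWallProof}. We start with the almost complex structure. For $L>0$, let $\rho$ be the increasing affine function of $\rho_0$ for which $W=\rho^{-1}([-L,2L])$, and let $Y=X_\rho$.

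\begin{lm}\label{lmStretch}
There is a $\mu\geq1$ such that for every large $L$ there is a compatible $J^\sharp$ on $W$ whose metric $g$ satisfies, with $\kappa:=g(Y,\cdot)$ and $\nu:=\iota_Yd\kappa$,
\[
|Y|=|d\rho|=|\kappa|=1,\qquad|\nu|\leq\mu.
\]
\end{lm}
\begin{proof}
Fix a compatible $J_1$ with metric $g_1$. Put $Y_0=X_{\rho_0}$,
\[
N=J_1Y_0/|Y_0|_{g_1}^2,\qquad\kappa_0=g_1(Y_0,\cdot)/|Y_0|_{g_1}^2,\qquad\zeta=\ker d\rho_0\cap\ker\kappa_0.
\]
We have $d\rho=\eta\,d\rho_0$ with $\eta=3L/(c_+-c_-)$, and we may assume $\eta\geq1$. Let $J^\sharp=J_1$ on $\zeta$ and $J^\sharp Y_0=\eta^{-2}N$. This is compatible, and
\[
g=\eta^2d\rho_0^2+\eta^{-2}\kappa_0^2+g_1|_\zeta.
\]
Since $Y=\eta Y_0$, we get $\kappa=\kappa_0/\eta$ and the three equalities. The form $\nu=\iota_{Y_0}d\kappa_0$ does not depend on $\eta$, and it vanishes on $Y_0$. Hence $|\nu|_g^2=\eta^{-2}\nu(N)^2+\bigl|\nu|_\zeta\bigr|_{g_1}^2$ is bounded independently of $\eta$.
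\end{proof}

\subsection{The perturbation}
Fix the following smooth functions once and for all.
\begin{itemize}
\item A $1$-periodic $q:\R\to\R$ which vanishes near the integers and has $\max q'>2$ and $\min q'<-2$.
\item Two $1$-periodic functions $f_\pm$ with $\supp f_\pm\subset\{\pm q'>2\}$ and $\int_0^1f_\pm'q'=1$. They exist because $\int_0^1f'q'=-\int_0^1fq''$, and $q'$ is not constant on a component of $\{\pm q'>2\}$.
\item Functions $b:[0,1]\to[0,1]$ and $\beta:[0,1]\to[0,\infty)$ supported in the interior of $I$, with $\int\beta=1$ and $b=1$ on $\supp\beta$.
\end{itemize}
Let $c_0\in(0,1)$ be smaller than the distance from $\supp f_\pm$ to $\{\pm q'\leq2\}$, for both signs. Below, \emph{$C$ denotes constants which depend only on these choices}.

Choose $0<\epsilon\leq1/\mu$ with $\epsilon\max\beta\max|q'|\leq\epsilon_0$. Note that $\epsilon$ does not depend on $L$. Fix a large $L\geq2$, the corresponding $J^\sharp$, and a family $J$ as in Theorem~\ref{tmWall}. Let $\delta=L/m$ for a large integer $m$. \emph{Constants denoted by $C'$ may depend on everything except $\delta$.} For $x\in[0,L]$ put
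\[
h(x)=\epsilon\delta\,q(x/\delta),\qquad a_\pm(x)=\delta f_\pm(x/\delta),
\]
and extend these functions by zero to smooth functions on $\R$. Define
\begin{equation}\label{eqG}
G_m(t,\cdot)=\beta(t)\,h\circ\rho\circ\phi_t^{-1}.
\end{equation}
Finally, let $k_\pm(x)=\int_0^xa_\pm'h'$. Each period contributes $\epsilon\delta$ to this integral. Therefore
\begin{equation}\label{eqk}
k_\pm=0\text{ on }(-\infty,0],\qquad k_\pm=\epsilon L\text{ on }[L,\infty),\qquad|k_+-k_-|\leq C\delta.
\end{equation}
We also have $|a_\pm|\leq C\delta$, $|a_\pm'|\leq C$, $|h'|\leq C\epsilon$ and $|k_\pm'|\leq C$.

\subsection{A functional on loops}
In the moving frame, a loop in $M$ becomes a smooth path $\gamma:[0,1]\to M$ with $\gamma(0)=\phi(\gamma(1))$. We call such paths \emph{twisted loops}. Let $g_t=\phi_t^*g_{J_t}$, so that $g_t=g$ on $W$ for $t\in I$. For a vector field $\xi$ along $\gamma$ write
\[
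\|\xi\|^2=\int_{\gamma^{-1}(W)}|\xi(t)|^2_{g_t}\,dt.
\]
The failure of $\gamma$ to be an orbit of the perturbed Hamiltonian is measured by
\[
e=\dot\gamma-\beta(t)h'(\rho(\gamma))Y.
\]
Since $d\rho(Y)=0$, we have $\frac{d}{dt}\rho(\gamma)=d\rho(e)$.

\begin{lm}\label{lmPhi}
For all small $\delta$ there is a function $\Phi$ on twisted loops, smooth along smooth families, with the following properties.
\begin{enumerate}
\item $\Phi(\gamma)=0$ if $\rho<0$ on $\gamma(I)$, and $\Phi(\gamma)=\epsilon L$ if $\rho>L$ on $\gamma(I)$.
\item $d\Phi=0$ at $\gamma$ if $\|e\|\leq c_0\delta$.
\item $|d\Phi(\xi)|\leq C\|e\|\,\|\xi\|$ for all $\gamma$ and $\xi$.
\end{enumerate}
\end{lm}

The proof needs two facts about the time spent along the characteristics. Let $\theta$ be a cutoff function supported in $(-L,2L)$ and equal to $1$ on $[-1,L+1]$. Define
\[
w(\gamma)=\int_0^1b\,\theta(\rho(\gamma))\,\kappa(\dot\gamma)\,dt.
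\]
If $\rho(\gamma(I))\subset[-1,L+1]$, then
\begin{equation}\label{eqw}
\Bigl|w(\gamma)-\int_0^1\beta\,h'(\rho(\gamma))\,dt\Bigr|=\Bigl|\int_0^1b\,\kappa(e)\,dt\Bigr|\leq\|e\|.
\end{equation}

\begin{lm}\label{lmSign}
Let $\delta<\epsilon$. If $\|e\|\leq c_0\delta$ and $\rho(\gamma(I))$ meets $\supp a_\pm$, then $\pm w(\gamma)>\epsilon$.
\end{lm}
\begin{proof}
For $t\in I$ we have $|\frac d{dt}\rho(\gamma)|\leq|e|$ as long as $\gamma$ stays in $W$. So $\rho(\gamma)$ varies by at most $c_0\delta$ on $I$. By the choice of $c_0$ it stays in $\{\pm h'>2\epsilon\}\subset[0,L]$. Now apply \eqref{eqw}.
\end{proof}

\begin{lm}\label{lmGap}
There is a $c_1\in(0,\epsilon]$, independent of $\delta$, such that if $\rho(\gamma(I))$ meets $[0,L]$ and $|w(\gamma)|\leq c_1$, then $\|e\|>c_1$.
\end{lm}
\begin{proof}
Suppose $\rho(\gamma(I))$ meets $[0,L]$ and $|w|,\|e\|\leq c_1$. On $W$ we have $|d\rho(e)|\leq C'|e|_{g_t}$ for all $t\in[0,1]$. So if $c_1$ is small, $\rho(\gamma)$ stays in $[-1,L+1]$ on all of $[0,1]$.

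Let $\psi^\tau$ be the flow of $Y$, which preserves the compact set $W$. Put $\tau(t)=\int_0^t\beta h'(\rho(\gamma))$. Then $|\tau|\leq C$, and $|\tau(1)|\leq2c_1$ by \eqref{eqw}. The path $\tilde\gamma(t)=\psi^{-\tau(t)}\gamma(t)$ has velocity $d\psi^{-\tau(t)}e$, so its $g$-length is at most $C'c_1$. It joins $\gamma(0)$ to $\psi^{-\tau(1)}\gamma(1)$. Hence $\gamma(1)$ and $\gamma(0)=\phi(\gamma(1))$ are joined in $W$ by a path of length at most $(C'+2)c_1$. Since $\phi$ has no fixed point in $W$, this is impossible for small $c_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmPhi}]
Let $\lambda_\pm=a_\pm(\rho)\kappa$, a $1$-form on $M$ supported in $W$. Define
\[
P_\pm(\gamma)=\int_0^1b\,\lambda_\pm(\dot\gamma)\,dt,\qquad Q_\pm(\gamma)=\int_0^1\beta\,k_\pm(\rho(\gamma))\,dt.
\]

\emph{Step 1. A cancellation.} We omit the signs in this step. Integration by parts gives
\[
dP(\xi)=\int b\,d\lambda(\xi,\dot\gamma)-\int\dot b\,\lambda(\xi),\qquad dQ(\xi)=\int\beta\,a'h'\,d\rho(\xi).
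\]
We have $d\lambda=a'\,d\rho\wedge\kappa+a\,d\kappa$, and so $d\lambda(\xi,Y)=a'\,d\rho(\xi)-a\,\nu(\xi)$. Substitute $\dot\gamma=e+\beta h'Y$ and use $b\beta=\beta$. The terms involving $a'h'$ cancel, leaving
\begin{equation}\label{eqCancel}
d(Q-P)(\xi)=\int\beta\,a\,h'\,\nu(\xi)+\int\dot b\,a\,\kappa(\xi)-\int b\,d\lambda(\xi,e).
\end{equation}
Here $|a|\leq C\delta$ and $|h'||\nu|\leq C\epsilon\mu\leq C$. Take $\delta$ so small that $\delta\max_W|d\kappa|\leq1$. Then $|d\lambda|\leq C$, and
\begin{equation}\label{eqQP}
|d(Q-P)(\xi)|\leq C(\delta+\|e\|)\,\|\xi\|.
\end{equation}

\emph{Step 2. Truncation.} There is a constant $C_*$, depending only on the fixed functions, with $|P_\pm|\leq C_*\delta(1+\|e\|)$. Choose a smooth $\chi:\R\to\R$ which is the identity on $[-2C_*\delta,2C_*\delta]$ and satisfies $|\chi|\leq3C_*\delta$ and $0\leq\chi'\leq1$. Put
\[
\Psi_\pm=Q_\pm-\chi(P_\pm).
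\]
Then
\[
d\Psi_\pm=\chi'(P_\pm)\,d(Q_\pm-P_\pm)+(1-\chi'(P_\pm))\,dQ_\pm.
\]
The last term vanishes unless $\|e\|>1$, and $|dQ_\pm(\xi)|\leq C\|\xi\|$. With \eqref{eqQP} this gives
\begin{equation}\label{eqPsi}
|d\Psi_\pm(\xi)|\leq C\|e\|\,\|\xi\|\qquad\text{whenever }\|e\|\geq c_0\delta.
\end{equation}
We record three more properties. By \eqref{eqk}, $|\Psi_+-\Psi_-|\leq C\delta$ everywhere. If $\rho(\gamma(I))$ misses $[0,L]$, then $\Psi_+=\Psi_-$. If $\rho(\gamma(I))$ misses $\supp a_\pm$, then $d\Psi_\pm=0$.

\emph{Step 3. Choosing the sign.} Let $\sigma:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-c_1]$ and to $0$ on $[c_1,\infty)$. Define
\[
\Phi=\sigma(w)\Psi_++(1-\sigma(w))\Psi_-.
\]
Property (a) follows from \eqref{eqk}. We have
\begin{equation}\label{eqdPhi}
d\Phi=\sigma(w)\,d\Psi_++(1-\sigma(w))\,d\Psi_-+\sigma'(w)(\Psi_+-\Psi_-)\,dw.
\end{equation}
If the last term is non-zero, then $|w|\leq c_1$ and $\rho(\gamma(I))$ meets $[0,L]$. So $\|e\|>c_1$ by Lemma~\ref{lmGap}. Differentiating $w$ as in Step 1 gives $|dw(\xi)|\leq C'(1+\|e\|)\|\xi\|$. Hence the last term is bounded by $C'\delta\|e\|\|\xi\|$, which is at most $\|e\|\|\xi\|$ for small $\delta$. Together with \eqref{eqPsi}, this proves (c) when $\|e\|\geq c_0\delta$.

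Now let $\|e\|\leq c_0\delta$, where $\delta<c_1$. The last term of \eqref{eqdPhi} vanishes by what was just said. If $\sigma(w)\neq0$, then $w<c_1\leq\epsilon$. By Lemma~\ref{lmSign}, $\rho(\gamma(I))$ then misses $\supp a_+$, so $d\Psi_+=0$. In the same way, $\sigma(w)\neq1$ implies $d\Psi_-=0$. This proves (b) and the remaining case of (c).
\end{proof}

\subsection{Proof of Theorems~\ref{tmWall} and~\ref{tmLD}}\label{subsecWallProof}
\begin{proof}[Proof of Theorem~\ref{tmWall}]
The vector field of \eqref{eqG} is $(\phi_t)_*(\beta h'(\rho)Y)$, so $|X_{G_m}|_J\leq\epsilon_0$. The $G_m$ are bounded in $C^1$ and are $O(\delta)$ in $C^0$. They are therefore $O(\delta^{1-\alpha})$ in $C^\alpha$. This proves (a).

Let $m$ be large, and let $F'=(H',J')$ be so close to $(H+G_m,J)$ that on $\widetilde W$
\[
\tfrac12|\cdot|_{J'}\leq|\cdot|_J\leq2|\cdot|_{J'},\qquad|X_{H'}-X_{H+G_m}|_J\leq\tfrac12c_0\delta.
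\]
Let $u$ be an $F'$-solution crossing $W$. Consider the twisted loops $\gamma_s(t)=\phi_t^{-1}u(s,t)$. For these,
\[
\partial_s\gamma_s=d\phi_t^{-1}(\partial_su),\qquad e=d\phi_t^{-1}(\partial_tu-X_{H+G_m}).
\]
Write $n(s)^2=\int_{S^1}|\partial_su|^2_{J'}\,dt$. Floer's equation gives
\[
\|\partial_s\gamma_s\|\leq2n(s),\qquad\|e\|\leq2n(s)+\tfrac12c_0\delta.
\]
Whenever $d\Phi\neq0$ at $\gamma_s$ we have $\|e\|>c_0\delta$, and hence $\|e\|\leq4n(s)$. So Lemma~\ref{lmPhi} gives $|\frac d{ds}\Phi(\gamma_s)|\leq8Cn(s)^2$ for all $s$. Integrating,
\[
\epsilon L\leq8C\,E(u).
\]
Neither $C$ nor $\epsilon$ depends on $L$. It thus suffices to choose $L>8CE/\epsilon$ at the outset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmLD}]
The fixed points of $\phi$ form a closed countable set. By Sard's theorem there are collars $W$ as above with $c_-$ arbitrarily large. Given a compact $K$, take $c_-$ larger than the maximum of $\rho_0$ on $\bigcup_{t\in[0,1]}\phi_t^{-1}(K)$. Let $K'$ be a compact neighborhood of $\bigcup_{t\in[0,1]}\phi_t(\{\rho_0\leq c_+\})$. Then $\widetilde W\subset S^1\times(K'\setminus K)$, and any cylinder with one boundary circle in $K$ and the other outside $K'$ crosses $W$. Call $(K,K')$ a \emph{wall}.

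Construct a sequence \eqref{eqNest} in which infinitely many pairs are walls. If $M$ is shielded, let the other pairs be shields for the data $F_j$ in the proof of Lemma~\ref{lmFrame}, with each $j$ occurring infinitely often. For the $n$th wall, take $J^\sharp$ from Theorem~\ref{tmWall} with $E=n$ and $\epsilon_0=1/n$. The shells are disjoint. So there is a family $J$ which takes the values required by Theorem~\ref{tmWall} in every wall, and those required by Lemma~\ref{lmFrame} near the shell of every shield.

Given $\mathcal U$ and $\epsilon$, obtain $H'$ by adding to $H$, in the $n$th wall for each $n\geq1/\epsilon$, a function $G_m$ with $m=m(n)$ large. The walls are compact and form a locally finite family, so $H'\in\mathcal U$ if the $m(n)$ are large enough. Clearly $|X_{H'}-X_H|_J\leq\epsilon$. Each wall and each shield tolerates a small change of the datum on its own shell, and these conditions together define a fine $C^1\times C^0$ neighborhood of $(H',J)$. For data in this neighborhood, crossing the $n$th wall costs more than $n$ whenever $n\geq1/\epsilon$, so they are loopwise dissipative. They are shielded if $M$ is.
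\end{proof}

\section{Proof of Theorem~\ref{tmMain}}\label{secProof}

With shields and walls in hand, the argument follows \cite[\S\S6.1, 7]{G}. We go through it because our Hamiltonians need not be proper.

\subsection{Diameter control}
Call a set $\cS$ of Floer data on $Z$ \textbf{controlled} if it satisfies two conditions.
\begin{enumerate}[label=(\roman*)]
\item There are an $\ell>0$, finitely many discs $D_j$, and for each $j$ a sequence of pairs of compact sets whose first members exhaust $M$, with the following property. For each $F\in\cS$, any segment of length $\ell$ in $Z$ lies in $D'$ for an $s$-translate $D$ of some $D_j$, such that for every $n$ the $n$th pair of the $j$th sequence is an $n$-shield for $F$ over $D$.
\item There are finitely many weakly dissipative data such that each $F\in\cS$ equals one of them on each component of the complement of at most $N$ cylinders of length at most $\Lambda$. Here $N$ and $\Lambda$ are independent of $F$.
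\end{enumerate}

\begin{tm}\label{tmDiam}
Let $\cS$ be controlled. For every compact $K$ and every $E$ there is a compact set containing the image of any $F$-solution $u:Z\to M$, $F\in\cS$, which meets $K$ and has energy at most $E$.
\end{tm}
\begin{proof}
Any two points in a cylinder of length $\Lambda$ are joined by a bounded number of segments of length $\ell$. Applying (i) repeatedly, we associate to each compact $K$ a compact $K^+$ such that, if the image under $u$ of such a cylinder meets $K$, it lies in $K^+$.

Consider the closure of one of the components in (ii). There $F$ agrees outside a compact set with a loopwise dissipative datum $\hat F$. Enlarge $K$ to contain that set. Suppose $u(s_0,\cdot)$ meets $K$, and let $s$ be another value in the same component. If $u(s,\cdot)$ meets $K$, it lies in $K^+$. Otherwise, let $s_1$ be the value between $s_0$ and $s$, closest to $s$, for which $u(s_1,\cdot)$ meets $K$. Then $u(s_1,\cdot)\subset K^+$, and $u$ is an $\hat F$-solution between $s_1$ and $s$. So $u(s,\cdot)$ meets the set $K'$ which loopwise dissipativity associates to $K^+$ and $E$, and hence lies in $(K')^+$.

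The domain is a union of at most $2N+1$ consecutive pieces of these two kinds. The claim follows by applying the two estimates in turn.
\end{proof}

\subsection{Homotopies}
Let $F_-$ and $F_+$ be weakly dissipative. An \textbf{admissible homotopy} between them is a shielded datum $(H,J)$ on $Z$ which equals $F_\pm$ for $\pm s\gg0$ and satisfies $\partial_sH\geq-\eta(s)$ for some continuous compactly supported $\eta\geq0$. We call $\int\eta$ its \emph{defect}. A single weakly dissipative datum, or a single admissible homotopy, forms a controlled set. Indeed, finitely many discs cover the compact middle part of $Z$, and translates of finitely many discs cover the ends.

\begin{lm}\label{lmHom}
\begin{enumerate}
\item If $F_0\leq F_1$ are weakly dissipative, there is an admissible homotopy of defect $0$ from $F_0$ to $F_1$.
\item Two admissible homotopies with the same ends are joined by a controlled path of admissible homotopies with bounded defect.
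\item The concatenations $F_{01}\#_RF_{12}$ of two admissible homotopies, with neck length $R\geq1$, form a controlled set with bounded defect.
\end{enumerate}
These properties persist under perturbations which are small in the fine $C^1\times C^0$ topology and supported over the bounded cylinders of \textup{(ii)}, at the cost of an arbitrarily small increase in the defect.
\end{lm}
\begin{proof}
A convex combination of two data is defined by combining the Hamiltonians and the metrics, and recovering an almost complex structure from the metric by polar decomposition.

(a) Interleave shields for $F_0$ and $F_1$ over finitely many discs whose translates cover $Z$. Let $V^0$ and $V^1$ be the unions of the corresponding shells. Choose $\vartheta:M\to[0,1]$ equal to $0$ near $V^0$ and to $1$ near $V^1$. Let $\chi_1$ rise monotonically from $0$ to $1$ on $[-3,-2]$, and let $\chi_2$ do so on $[2,3]$. Put
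\[
\chi(s,x)=\vartheta(x)\chi_1(s)+(1-\vartheta(x))\chi_2(s),\qquad F=(1-\chi)F_0+\chi F_1.
\]
Then $\partial_sH\geq0$. We have $F=F_0$ near $V^0$ for $s\leq2$, and $F=F_1$ near $V^1$ for $s\geq-2$. Each disc lies in one of these two ranges, so $F$ is shielded.

(b) Interleave shields for the two homotopies $F^0$ and $F^1$, and put
\[
F^\tau=(1-\chi(\tau,\cdot))F^0+\chi(\tau,\cdot)F^1,\qquad\tau\in[-3,3].
\]
Each $F^\tau$ inherits the shields of $F^0$ or those of $F^1$. Since $\chi(\tau,\cdot)$ is independent of $s$, we have $\partial_sH^\tau\geq-\max\{\eta^0,\eta^1\}$.

(c) Over each disc, the concatenation is a translate of $F_{01}$ or of $F_{12}$. On the neck it equals $F_1$.

In each case the data agree on the shells with translates of finitely many fixed data. The final assertion therefore follows from Definition~\ref{dfShield}.
\end{proof}

\subsection{The Floer complex}
A weakly dissipative datum is \textbf{regular} if its $1$-periodic orbits are non-degenerate and the usual transversality conditions hold. Namely, the moduli spaces of Floer trajectories and of simple $J_t$-holomorphic spheres are cut out transversally, spheres of Chern number at most $1$ miss the orbits, and spheres of Chern number $0$ miss the trajectories of index at most $2$. Regularity of homotopies and of paths of homotopies is defined similarly \cite[\S7.2]{G}. These are countably many conditions. By the Sard--Smale theorem, they can be achieved by perturbing $H$ and $J$ within any fine $C^\infty$ neighborhood, keeping regular ends and endpoints fixed \cite{FHS,HS}.

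As in \cite[\S7.3]{G}, the complex $CF^*(H,J;\K)$ is generated by the lifts $\tilde x$ of the $1$-periodic orbits to the Novikov cover of the loop space. It is completed with respect to the norm $\|\tilde x\|=e^{\cA_H(\tilde x)}$, where $\cA_H=-\int\omega-\int H\,dt$. A solution from $\tilde x$ to $\tilde y$ for an admissible homotopy satisfies
\begin{equation}\label{eqEn}
E(u)=\cA_{H_-}(\tilde x)-\cA_{H_+}(\tilde y)-\int\partial_sH\leq\cA_{H_-}(\tilde x)-\cA_{H_+}(\tilde y)+\int\eta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tmMain}]
Let $\cF_{wd,reg}$ consist of the regular weakly dissipative data. Consider one such datum, or a regular perturbation of one of the homotopies or families in Lemma~\ref{lmHom}. Fix a generator $\tilde x$ and a number $c$. By \eqref{eqEn} and Theorem~\ref{tmDiam}, all solutions from $\tilde x$ to generators of action greater than $c$ have bounded energy and lie in one compact set. Gromov--Floer compactness and gluing thus apply to them as on a closed manifold \cite{HS}.

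In particular, the rigid solutions among them are finite in number. Counting rigid solutions therefore defines bounded operators on the completed complexes. The usual identities between these operators hold modulo action at most $c$, for every $c$, and so they hold exactly. We obtain a differential from each regular datum and a chain map from each regular admissible homotopy. Parts (b) and (c) of Lemma~\ref{lmHom} show that the induced map on cohomology is independent of the homotopy and compatible with composition. The constant homotopy induces the identity. By \eqref{eqEn}, the chain map has norm at most $e^{\int\eta}$. When $H_-\leq H_+$ the defect can be taken arbitrarily small, so the map on cohomology does not increase the semi-norm. This constructs the functor, and (a) is clear from the definitions.

\ref{itDense} We first note that completeness is open in the fine $C^1$ topology. If $H$ is complete, the function $\rho_0\circ\phi_t^{-1}$ is proper on $[0,1]\times M$ and constant along flow lines. If $X_{H'}-X_H$ is small enough in the fine topology, this function has bounded derivative along the flow lines of $H'$, so $H'$ is complete. We may therefore assume, after a fine $C^\infty$-small perturbation, that $H$ is non-degenerate. Theorem~\ref{tmLD} then gives a datum $(H',J)$, with $H'$ in the prescribed neighborhood, which has a fine neighborhood consisting of weakly dissipative data. A further small perturbation makes it regular.

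\ref{itOld} Dissipative data in the sense of \cite{G} are loopwise dissipative and i-bounded. They are weakly dissipative by Lemma~\ref{lmMono}, and the two complexes are the same. The continuation maps of \cite{G} can be computed using the zig-zag homotopies of \cite[Lemma 7.6]{G}. Locally over $Z$, their Hamiltonians are independent of $s$ on the shells which witness i-boundedness. So the proof of Lemma~\ref{lmMono} shows that these homotopies are admissible.

\ref{itBdd} Adding a constant $c$ to $H$ leaves the complex unchanged and multiplies the norm by $e^{-c}$. The continuation map from $H$ to $H+c$ is the identity. If $H_1\leq H_2\leq H_1+c$, both consecutive compositions in
\[
HF^*(H_1,J_1)\to HF^*(H_2,J_2)\to HF^*(H_1+c,J_1)\to HF^*(H_2+c,J_2)
\]
are therefore isomorphisms. Hence so is the first map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cyAll}]
Let $(H',J'),(H'',J'')\in\cF_{wd,reg}$ satisfy $|H'-H''|\leq c$. Continuation from $H'$ to $H''+c$ gives an isomorphism $HF^*(H',J')\to HF^*(H'',J'')$ which changes semi-norms by a factor between $e^{-c}$ and $e^c$. These isomorphisms are independent of $c$ and compatible with composition. So the groups of all regular weakly dissipative data at bounded distance from $H$ are canonically identified, and we call the result $HF^*(H)$. By Theorem~\ref{tmMain}\ref{itDense} there are such data converging uniformly to $H$. Their semi-norms converge, and the limit does not depend on the sequence. For $H_1\leq H_2$, choose approximations with $H_1'\leq H_2'$ and use the continuation map.
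\end{proof}

\section{Examples and counterexamples}\label{secEx}

\subsection{The limits of density}
\begin{proof}[Proof of Theorem~\ref{tmSharp}]
Part \ref{itNec} is contained in Lemma~\ref{lmFrame}.

\ref{itC1} Write $Q=\pi|z|^2$ and $B=-(2+2Q)^{-1}$. Suppose $Q+B$ lies in the fine $C^1$ closure of the weakly dissipative Hamiltonians. The flow $R_t$ of $Q$ is a loop of rotations. The two transformations
\[
(H,J)\mapsto((H-Q)\circ R_t,R_t^*J),\qquad(H_t,J_t)\mapsto(-H_{-t},J_{-t})
\]
correspond to replacing $u$ by $R_t^{-1}u$ and by $u(-s,-t)$. They preserve weak dissipativity and the fine topology. Hence $B$ and $-B$ both lie in the closure.

Choose weakly dissipative $B_\pm$ close to $\pm B$ in the fine $C^1$ topology. Using a fixed cutoff function, we may arrange that $B_\pm=\pm B$ on the unit ball. This is a change on a compact set, and it keeps $B_\pm$ close to $\pm B$. The time-one map of $\pm B$ rotates $z$ through the angle $\pi/(1+Q(z))^2\in(0,\pi]$, in one direction or the other. It thus moves the points of each compact subset of $\C^n\setminus\{0\}$ by a definite amount. So if $B_\pm$ is close enough to $\pm B$, its only $1$-periodic orbit is the origin.

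This orbit is non-degenerate. As $\C^n$ is exact, there are no spheres and no non-constant trajectories, so both data are regular. Take $\K$ to be the Novikov field of $\omega$, which here is the ground field. Each group $HF^*(B_\pm)$ is one-dimensional. The origin is a minimum of $B$ and a maximum of $-B$, and the linearized flow turns by less than a full rotation, so the two degrees differ by $2n$. But $B_+-B_-$ is bounded. After adding a constant, this contradicts Theorem~\ref{tmMain}\ref{itBdd}.

\ref{itInc} Let $\omega=dx\wedge dy$ and $H=x^2y$, so that $\dot x=x^2$. Suppose $H'$ is complete and $|H'-H|\leq c$. Choose a closed round disc $\Delta\subset\{x>1\}$ of area greater than $2c$, and let $K$ be the compact set it sweeps out under the flow of $H'$ in time $1$. Let $\vartheta:\R^2\to[0,1]$ be compactly supported and equal to $1$ near $K$, and choose $r$ with $\supp\vartheta\subset\{|x|<r\}$. Let $a\geq0$ be a bounded smooth function equal to $x^2$ on $[-r,r]$. Put
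\[
H_0=a(x)y,\qquad H_1=H_0+\vartheta\cdot(H'-H).
\]
The flow of $H_0$ is complete and carries $\Delta$ into $\{x\geq r\}$ by time $1$. The flow of $H_1$ keeps $\Delta$ in $K$, because $H_1=H'$ near $K$. So $(\phi^1_{H_0})^{-1}\phi^1_{H_1}$ displaces $\Delta$. This map is generated by the compactly supported Hamiltonian $(H_1-H_0)\circ\phi^t_{H_0}$, whose oscillation is at most $2c$. But the displacement energy of a disc equals its area \cite[Chapter 5]{HZ}, a contradiction.
\end{proof}

\begin{rem}
The failure in \ref{itC1} does not come from our definitions. The functions $Q+B$ and $Q-B$ are proper and bounded below, and their difference is bounded. Each has a single $1$-periodic orbit, and the two orbits have different degrees. No theory generated by periodic orbits and satisfying Theorem~\ref{tmMain}\ref{itBdd} can include both.
\end{rem}

\subsection{An example of finite volume}
We use a constant form with irrational characteristics, of the kind introduced by Zehnder \cite{Z}.

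\begin{proof}[Proof of Theorem~\ref{tmVol}]
Let $A\in SL_2(\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$. Choose constant $1$-forms $dx,dy$ on $\T^2$ with $A^*dx=\lambda\,dx$ and $A^*dy=\lambda^{-1}dy$. On $\T^2\times S^1\times\R$, with last two coordinates $(\vartheta,r)$, put
\begin{gather*}
\omega=dr\wedge dx+dy\wedge d\vartheta,\\
g_k=\lambda^{3k}dr^2+\lambda^{-3k}dx^2+\lambda^kdy^2+\lambda^{-k}d\vartheta^2,\qquad k=0,1,2,\dots.
\end{gather*}
Each $g_k$ is flat and compatible with $\omega$. The diffeomorphism $\Theta(p,\vartheta,r)=(Ap,\vartheta,\lambda^{-2}r)$ satisfies $(\Theta^k)^*g_k=\lambda^{-k}g_0$. So $g_k$ has injectivity radius $\iota_k=\iota_0\lambda^{-k/2}$.

A slab $\{r_1\leq r\leq r_1+v\}$ has $g_k$-width $v\lambda^{3k/2}$. It contains at least $v\lambda^{3k/2}/(3\iota_k)-2$ level sets of $r$ which are at distance at least $3\iota_k$ from each other and from its boundary. The sum of $\iota_k^2$ over these level sets is at least
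\[
\tfrac13v\iota_0\lambda^k-2\iota_0^2,
\]
which tends to infinity with $k$.

Let $M=\{|r|<1\}$. It is aspherical and has finite volume. Choose disjoint closed intervals $I_j\subset(0,1)$ increasing to $1$. Choose $k_j$ so large that, for the slab over $I_j$, both the width and the above sum are at least $1$. Let $J$ be a compatible almost complex structure on $M$ whose metric equals $g_{k_j}$ on $\{|r|\in I_j\}$. This metric is complete. The sets $\{|r|\leq c\}$, with $c$ running through the chosen levels, together with the radii $\iota_{k_j}$, show that it is i-bounded. In higher dimensions, take the product with a flat torus.
\end{proof}

\begin{rem}
This $M$ is covered by $U\times\T^2\subset T^*\T^2$, where $U$ is a strip of irrational slope. The obstruction for domains $U\times\T^n$ in \cite[Theorem 1.3]{G3} is deduced from the finiteness of a flux distance to $\partial U$. For such a strip that distance is infinite, so the argument given there does not apply.
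\end{rem}

\begin{thebibliography}{99}
\bibitem{AGV} M.~Abouzaid, Y.~Groman and U.~Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, arXiv:2210.11027.
\bibitem{CFP} K.~Cieliebak, U.~Frauenfelder and G.~Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. 14 (2010).
\bibitem{FH} J.~Fish and H.~Hofer, \emph{Feral curves and minimal sets}, Ann. of Math. 197 (2023).
\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).
\bibitem{GT} Y.~Ganor and S.~Tanny, \emph{Floer theory of disjointly supported Hamiltonians on symplectically aspherical manifolds}, arXiv:2005.11096.
\bibitem{G} Y.~Groman, \emph{Floer theory and reduced cohomology on open manifolds}, Geom. Topol. 27 (2023), 1273--1390; arXiv:1510.04265.
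\bibitem{G2} Y.~Groman, \emph{The local Floer cohomology of indicator functions}, arXiv:2307.11659.
\bibitem{G3} Y.~Groman, \emph{Symplectic excision and distance rigidity}, SIGMA 22 (2026), 066; arXiv:2602.08969.
\bibitem{GM} Y.~Groman and W.~Merry, \emph{The symplectic cohomology of magnetic cotangent bundles}, arXiv:1809.01085.
\bibitem{GV} Y.~Groman and U.~Varolgunes, \emph{Locality of relative symplectic cohomology for complete embeddings}, arXiv:2110.08891.
\bibitem{He} D.~Hein, \emph{The Conley conjecture for irrational symplectic manifolds}, J. Symplectic Geom. 10 (2012).
\bibitem{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in: The Floer Memorial Volume, Birkh\"auser, 1995.
\bibitem{HZ} H.~Hofer and E.~Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.
\bibitem{Si} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic Curves in Symplectic Geometry, Birkh\"auser, 1994.
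\bibitem{U} M.~Usher, \emph{Floer homology in disk bundles and symplectically twisted geodesic flows}, J. Mod. Dyn. 3 (2009).
\bibitem{Z} E.~Zehnder, \emph{Remarks on periodic solutions on hypersurfaces}, in: Periodic Solutions of Hamiltonian Systems and Related Topics, Reidel, 1987.
\end{thebibliography}

\end{document}
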